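\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cp}{\operatorname{cap}}

\title{The Price of Anarchy of Rush-Hour Traffic in General Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Vickrey's model of the morning commute on an arbitrary network of deterministic queues. A continuum of agents choose departure times and routes. They pay for travel time, and for arriving before or after a common desired time. On a single bottleneck, the equilibrium costs up to twice the optimum. We prove that a bound depending only on the agents' preferences holds on every network, provided that the agents share a destination or share an origin. If a unit of earliness costs $\beta<1$ and a unit of lateness costs $\gamma$, in units of travel time, then the price of anarchy is at most $2\kappa$ for one origin-destination pair and at most $4\kappa$ for any number of origins and one destination, where $\kappa=(\frac1\beta+\frac1\gamma)\ln\frac1{1-\beta}$. For standard empirical values these bounds are $3.9$ and $7.8$. Network-independent bounds also hold for heterogeneous preferences. We then show that the condition on origins and destinations cannot be dropped: without it, the price of anarchy is unbounded for every $\beta$ and $\gamma$.
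\end{abstract}

\section{Introduction}

A central fact about static selfish routing is that its inefficiency is governed by the cost functions and not by the network \cite{r03,rt02}. A counterpart for dynamic traffic has been hard to find. The published constant bounds for deterministic queues need a special topology, or an authority that reduces capacities or inflows \cite{bfa15,cco22}. Cao, Chen, Chen and Wang \cite{cccw17} close their study of dynamic traffic games by asking for bounds on the price of anarchy, for a treatment of multiple origins and destinations, and for the effect of letting agents choose when to depart. We address these three questions together, in the non-atomic version of the queuing model. With departure-time choice, the inefficiency turns out to be bounded independently of the network for many-to-one and one-to-many traffic, and unbounded for many-to-many traffic.

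\subsection{Model}

We describe the model informally here and define it in Section~\ref{sec:model}. Every edge of a directed network has a transit time and a capacity. Traffic in excess of the capacity waits in a first-in-first-out (FIFO) queue at the tail of the edge. Each infinitesimal agent selects a departure time and a path from its origin to its destination. All agents would like to arrive at time $0$. An agent pays $1$ per unit of travel time, $\beta<1$ per unit of earliness and $\gamma$ per unit of lateness. The price of anarchy (PoA) compares the total cost of an equilibrium with the least total cost of any choice of departure times and paths.

This is the standard model of rush-hour congestion in transportation economics \cite{adl90a,v69}. Its best-known conclusion concerns a single bottleneck: half of the equilibrium cost is queuing, and all of that queuing can be avoided.

\subsection{Results}

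Write $L=\ln\frac1{1-\beta}$ and $\kappa=(\frac1\beta+\frac1\gamma)L$.

\paragraph{A common destination.} For any network, any number of origins and any demands, the PoA is at most $4\kappa$ (Theorem~\ref{thm:dest}). Agents may also differ in $\beta$ and $\gamma$. For instance, the PoA is below $12$ whenever every agent has $\beta\le1/2$ and $\gamma\ge1$. To our knowledge, no network-independent bound was known for this model, even with one origin.

\paragraph{One origin-destination pair.} For identical agents the bound improves to $2\kappa$ (Theorem~\ref{thm:single}). This tends to the single-bottleneck value $2$ as $\beta$ and $\beta/\gamma$ tend to $0$. It is below $3.9$ for the commonly used estimates $\beta=0.61$ and $\gamma=2.38$ derived from \cite{s82}. We also prove that when the demand is $Q$, the equilibrium cost of an agent is at most the time a quickest flow needs to deliver $LQ$ units. The factor $L$ is best possible among factors depending only on $\beta$ (Proposition~\ref{prop:ladder}).

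\paragraph{A common origin.} A network-independent bound also holds for one origin and any number of destinations (Theorem~\ref{thm:origin}).

\paragraph{Many origins and destinations.} For every $\beta$ and $\gamma$ there are acyclic networks, with agents of identical preferences, whose PoA is arbitrarily large (Theorem~\ref{thm:lower}). In them, a small population keeps rebuilding short queues along many other agents' roads, and thereby closes those roads for the whole rush hour.

\medskip
The upper bounds rest on one observation. A queue grows only by spreading out the traffic that passes through it. Optimal departure times fix the total spreading along the path of each early agent at the factor $1/(1-\beta)$. With a common destination or origin, this limits the capacity of a family of cuts over time. Rescaled copies of these cuts then bound the cost of every routing from below.

\subsection{Related literature}

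\paragraph{Games with departure-time choice.} The single bottleneck was analyzed by Vickrey \cite{v69}, Hendrickson and Kocur \cite{hk81}, and Arnott et al.\ \cite{adl90a}, who also treated parallel routes \cite{adl90b}. For corridors, Fu et al.\ \cite{fasw21} gave conditions under which equilibrium queuing delays coincide with optimal tolls. On general networks, Han et al.\ \cite{hfy13} proved that equilibria exist for departure times in a bounded interval. Frascaria and Olver \cite{fo22} computed optimal flows and tolls for one origin-destination pair by a duality argument. Frascaria et al.\ \cite{fov20} showed that congestion in a network can lower its throughput, so the single-bottleneck analysis does not carry over; see also \cite{f21}. Our upper bounds hold for every equilibrium and do not use an existence theorem.

\paragraph{Games with fixed departure times.} Non-atomic equilibria with a given inflow were studied by Koch and Skutella \cite{ks11} and Cominetti et al.\ \cite{ccl15}, and atomic ones in \cite{cccw17,sst18}. Macko et al.\ \cite{mls13} showed that deleting edges can reduce the maximum equilibrium delay by a factor linear in the number of vertices. Bhaskar et al.\ \cite{bfa15} obtained a PoA of $e/(e-1)$ for the completion time after reducing capacities. Correa et al.\ \cite{cco22} obtained the same bound after reducing only the inflow.

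These last two papers are the closest to ours in technique. For one origin-destination pair with constant inflow, they bound queue growth by the logarithm of the slope of the arrival time, and relate the queues to an optimal flow. Lemma~\ref{lem:entropy} is a version of that inequality for many origins and destinations; a similar entropy computation appears in Bramson's work on FIFO networks \cite{b96}. Lemma~\ref{lem:cut} is the cut bound of Ford and Fulkerson \cite{ff58}. The network of Proposition~\ref{prop:ladder} adapts the paths of decreasing capacity used in \cite{ks11,mls13}. What is new is the combination of these tools with departure-time optimality, the integration over rescaled cuts, and the construction in Section~\ref{sec:lower}.

\medskip
Section~\ref{sec:model} defines the game. Section~\ref{sec:cuts} extracts cuts from an equilibrium, and Section~\ref{sec:upper} derives the upper bounds. Section~\ref{sec:lower} proves the lower bound for many origins and destinations. Section~\ref{sec:conclusion} lists open problems. Proofs omitted from the main text are in the appendix.

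\section{The Model}\label{sec:model}

\subsection{Dynamic traffic in directed networks}

Let $G=(V,E)$ be a finite directed multigraph, possibly with cycles. Edge $e$ has capacity $\nu_e>0$ and transit time $\tau_e\ge0$.

\paragraph{Agents.} The agents form a non-atomic measure space $(I,\mu)$ of finite mass, divided into finitely many \emph{groups}. Agent $i$ has an origin $o_i$, a destination $d_i\ne o_i$ reachable from $o_i$, and parameters $\beta_i\in(0,1)$ and $\gamma_i>0$. These data are constant within each group.

\paragraph{Queues.} If agents enter $e$ at rate $f_e(t)$, then the queue volume at time $t$ and the exit time for entry at time $t$ are
\begin{equation}\label{eq:queue}
z_e(t)=\max_{s\le t}\int_s^t(f_e-\nu_e),\qquad X_e(t)=t+\tau_e+\frac{z_e(t)}{\nu_e}.
\end{equation}
Both functions are locally absolutely continuous. Almost everywhere,
\begin{equation}\label{eq:slopes}
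(z_e',X_e')=\begin{cases}(f_e-\nu_e,\ f_e/\nu_e)&\text{if }z_e>0,\\(0,\ 1)&\text{if }z_e=0.\end{cases}
\end{equation}
In particular $X_e$ is nondecreasing. By \eqref{eq:queue}, $\int_s^tf_e\le\nu_e(X_e(t)-X_e(s))$, so agents leave $e$ at rate at most $\nu_e$. For a path $P$, let $X_P$ be the composition of the functions $X_e$ along $P$. Since $X_e$ is nondecreasing and $X_e(t)\ge t$, removing a cycle from a walk never delays the arrival.

\paragraph{Routings.} A \emph{routing} assigns to each agent, measurably, an $o_i$-$d_i$ path $P_i$ and an entry time $t_{i,e}$ for each $e\in P_i$. The entry times on $e$ are bounded and have a density $f_e$. An agent that enters $e$ at time $t$ enters its next edge at time $X_e(t)$. We write $\theta_i$ for the departure time and $a_i=X_{P_i}(\theta_i)$ for the arrival time.

\subsection{Equilibria and the price of anarchy}

Let $\rho_i(a)=\beta_i(-a)^++\gamma_ia^+$. Departing at $\theta$ and arriving at $a\ge\theta$ costs agent $i$
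\[
c_i(\theta,a)=a-\theta+\rho_i(a).
\]
Since $\beta_i<1$, this is strictly increasing in $a$. Hence
\begin{equation}\label{eq:window}
c_i(\theta,a)\ge\max\{\rho_i(\theta),\rho_i(a)\}.
\end{equation}
The cost of a routing is $\int c_i(\theta_i,a_i)\,d\mu$, and $\OPT$ is the infimum of this cost over all routings.

\begin{definition}[Equilibrium]
A routing is an \emph{equilibrium} if, for almost every $i$, the pair $(\theta_i,P_i)$ minimizes $c_i(\theta,X_P(\theta))$ over all $\theta\in\mathbb R$ and all $o_i$-$d_i$ paths $P$. We denote the minimum by $C_i$, and put $\EQ=\int C_i\,d\mu$.
\end{definition}

The number $C_i$ depends only on the group of $i$, so $\EQ$ is finite. The PoA of an instance is the supremum of $\EQ/\OPT$ over its equilibria. We use the notation
\[
L_i=\ln\frac1{1-\beta_i},\qquad\Lambda=\max_i\frac{L_i}{\beta_i}\ge1,\qquad\eta=\max_i\frac{\beta_i}{\gamma_i},
\]
\[
\kappa=(1+\eta+\beta_{\max}-\beta_{\min})\,\Lambda.
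\]
For identical preferences, $\kappa$ is the constant of the introduction.

\subsection{A warmup example}

\begin{example}[Vickrey's bottleneck]\label{ex:vickrey}
One group of mass $Q$ uses a single edge of capacity $\nu$ and transit time $\tau$. Put $D=\frac{\beta\gamma}{\beta+\gamma}\cdot\frac Q\nu$. In equilibrium, agents arrive at rate $\nu$ during the interval where $\rho\le D$. The agent arriving at time $a$ waits for $D-\rho(a)$, so everyone pays $\tau+D$. An optimal routing has the same arrivals and no waiting, at average cost $\tau+D/2$. For $\tau=0$ the ratio is $2$.
\end{example}

In this example the exit time has slope $1/(1-\beta)$ for early agents and $1/(1+\gamma)$ for late ones. In a network, the same slopes are prescribed only for whole paths. Individual queues along a path may grow and shrink at very different rates.

\section{Equilibrium Cuts}\label{sec:cuts}

\subsection{Cuts over time}

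A \emph{cut} is a vector $\pi\in\mathbb R^V$, which assigns a time to each vertex. Its capacity is
\[
\cp(\pi)=\sum_{e=vw}\nu_e(\pi_w-\pi_v-\tau_e)^+.
\]
Transit times are nonnegative. Therefore shifting a cut by $x\in\mathbb R$ and contracting it by a factor $s\in[0,1]$ gives
\begin{equation}\label{eq:scale}
\cp(x+s\pi)\le s\cp(\pi).
\end{equation}
In a given routing, we say that $\pi$ \emph{catches} agent $i$ if $\theta_i\ge\pi_{o_i}$ and $a_i<\pi_{d_i}$.

\begin{lemma}\label{lem:cut}
In any routing, the agents caught by $\pi$ have mass at most $\cp(\pi)$.
\end{lemma}
\begin{proof}
The path of a caught agent has an edge $e=vw$ that the agent enters no earlier than $\pi_v$ and leaves before $\pi_w$. It thus leaves $e$ during $[\pi_v+\tau_e,\pi_w)$. Agents leave $e$ at rate at most $\nu_e$.
\end{proof}

\subsection{A bound on queue volumes}

For the rest of this section, fix an equilibrium. Call an agent \emph{typical} if its choice is optimal, $a_i\ne0$, and each $X_e$ with $e\in P_i$ has a positive derivative at $t_{i,e}$. Almost every agent is typical. Indeed, entry and arrival times have densities, and \eqref{eq:slopes} gives $X_e'>0$ at almost every time at which $f_e>0$.

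\begin{lemma}\label{lem:entropy}
Let $S\subseteq I$ be measurable and let $(b_e)_{e\in E}$ be times. Suppose that for every edge $e$, up to a null set, the agents entering $e$ by time $b_e$ are exactly the agents of $S$ whose paths contain $e$. Then
\[
\sum_{e\in E}z_e(b_e)\le\int_SL_i\,d\mu.
\]
\end{lemma}
\begin{proof}
For $f\ge0$ and $\nu>0$ we have $f-\nu\le f\ln(f/\nu)$, with $0\ln0=0$. By \eqref{eq:slopes}, $z_e'\le f_e\ln X_e'$ almost everywhere. Hence
\[
z_e(b_e)\le\int_{-\infty}^{b_e}f_e\ln X_e'\,dt=\int_{\{i\in S:\,e\in P_i\}}\ln X_e'(t_{i,e})\,d\mu.
\]
The function $f_e\ln X_e'$ is at least $-\nu_e$ and vanishes outside a bounded set. So the negative parts are integrable, and we may sum over the edges. The chain rule gives
\[
\sum_ez_e(b_e)\le\int_S\ln X_{P_i}'(\theta_i)\,d\mu.
\]
For a typical agent, the function $\theta\mapsto c_i(\theta,X_{P_i}(\theta))$ is differentiable at its minimizer $\theta_i$. Therefore $(1+\rho_i'(a_i))X_{P_i}'(\theta_i)=1$. The last integrand is thus $L_i$ for early agents and is negative for late agents.
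\end{proof}

\subsection{Cuts from a common destination or origin}

The hypothesis of Lemma~\ref{lem:entropy} says that no agent outside $S$ is ever ahead of an agent of $S$ on an edge. A common destination or origin supplies a nested family of such sets. For a common destination, this is the non-atomic form of the global FIFO property in \cite{cccw17}.

\begin{lemma}\label{lem:dest}
Suppose that all agents have destination $d$, and that $d$ is reachable from every vertex. For every $y\ge0$ there is a cut $\pi^y$ with
\[
\pi^y_d=0,\qquad\pi^y_{o_i}\le\beta_iy-C_i\ \text{ for all }i,\qquad\cp(\pi^y)\le\int_{\{a_i\le-y\}}L_i\,d\mu.
\]
\end{lemma}
\begin{proof}
Let $A_v(t)$ be the minimum of $X_P(t)$ over all $v$-$d$ paths $P$, with $A_d(t)=t$. The functions $A_v$ and $X_e$ are continuous, nondecreasing and onto $\mathbb R$. For a vertex $v$ and an edge $e=vw$ define
\[
\lambda_v=\max\{t:A_v(t)\le-y\},\qquad b_e=\max\{t:X_e(t)\le\lambda_w\}.
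\]
Put $\pi^y=\lambda+y$, so that $\pi^y_d=0$. Agent $i$ could depart at $\lambda_{o_i}$ and arrive at $-y$. Hence $C_i\le-\pi^y_{o_i}+\beta_iy$.

For $e=vw$ we have $X_e(b_e)=\lambda_w$ and $A_v(b_e)\le A_w(X_e(b_e))=-y$. So $b_e\le\lambda_v$, and
\[
\nu_e(\lambda_w-\lambda_v-\tau_e)\le\nu_e(X_e(b_e)-b_e-\tau_e)=z_e(b_e).
\]
It follows that $\cp(\pi^y)\le\sum_ez_e(b_e)$.

A typical agent using $e=vw$ has $a_i=A_w(X_e(t_{i,e}))$, since otherwise it could keep its departure time and arrive earlier. Thus $a_i\le-y$ if and only if $t_{i,e}\le b_e$. Apply Lemma~\ref{lem:entropy} with $S=\{i:a_i\le-y\}$.
\end{proof}

The counterpart for a common origin is proved in Appendix~\ref{apx:cuts}.

\begin{lemma}\label{lem:origin}
Suppose that all agents have origin $o$, and that every vertex is reachable from $o$. For every $y\ge0$ there is a cut $\pi^y$ with
\[
\pi^y_o=0,\qquad\pi^y_{d_i}\ge\min\{y,\,C_i-\beta_iy\}\ \text{ for all }i,\qquad\cp(\pi^y)\le\int_{\{\theta_i\le-y\}}L_i\,d\mu.
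\]
\end{lemma}

The reachability assumptions are harmless, because a vertex violating them lies on no agent's path and can be deleted.

\section{Bounding the Price of Anarchy}\label{sec:upper}

Throughout this section we compare an equilibrium with an arbitrary second routing. In the second routing, agent $i$ departs at $\theta_i^*$, arrives at $a_i^*$ and pays $c_i^*$, and the total cost is $\mathrm{COST}$. The cuts come from the equilibrium, and Lemma~\ref{lem:cut} is applied to the second routing. An agent who pays much less there than in equilibrium is caught by many cuts, and this cannot happen to too many agents.

\subsection{A common destination}

\begin{theorem}\label{thm:dest}
If all agents have the same destination, then every equilibrium satisfies $\EQ\le4\kappa\,\OPT$.
\end{theorem}
\begin{proof}
Let $\pi^y$ be the cuts of Lemma~\ref{lem:dest}, and let $W(y)=\int_{\{a_i\le-y\}}L_i\,d\mu$. Since $L_i\le\Lambda\beta_i$ and $\beta_i(-a_i)^+\le C_i$,
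\begin{equation}\label{eq:W}
\int_0^\infty W(y)\,dy=\int L_i(-a_i)^+\,d\mu\le\Lambda\,\EQ.
\end{equation}
Define $g(x)=-x$ for $x\le0$ and $g(x)=x/\eta$ for $x>0$. Then $\beta_ig\le\rho_i$ for all $i$. The function $h_i(x)=x+\beta_ig(x)$ is an increasing bijection of $\mathbb R$, and its slope is at most
\[
w(x)=\begin{cases}1-\beta_{\min}&\text{if }x<0,\\1+\beta_{\max}/\eta&\text{if }x>0.\end{cases}
\]

Fix $K\ge1$. For $x\in\mathbb R$ consider the cut $x+\pi^{Kg(x)}/K$. By \eqref{eq:scale}, its capacity is at most $W(Kg(x))/K$. Its value at the destination is $x$, and its value at $o_i$ is at most $h_i(x)-C_i/K$. So it catches agent $i$ in the second routing whenever $x$ belongs to
\[
U_i=\{x:\ x>a_i^*,\ h_i(x)\le\theta_i^*+C_i/K\}.
\]
Lemma~\ref{lem:cut} gives
\begin{equation}\label{eq:count}
\mu\{i:x\in U_i\}\le W(Kg(x))/K\qquad\text{for every }x.
\end{equation}
On the other hand,
\[
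\int_{U_i}w\ \ge\ \int_{U_i}h_i'\ =\ \bigl(\theta_i^*+C_i/K-h_i(a_i^*)\bigr)^+\ \ge\ C_i/K-c_i^*.
\]
Multiply \eqref{eq:count} by $w(x)$ and integrate over $x$. By Tonelli's theorem and \eqref{eq:W},
\begin{align*}
\frac{\EQ}K-\mathrm{COST}&\le\frac1K\int_{\mathbb R}w(x)W(Kg(x))\,dx\\
&=\frac{(1-\beta_{\min})+(\eta+\beta_{\max})}{K^2}\int_0^\infty W(y)\,dy\ \le\ \frac{\kappa\,\EQ}{K^2}.
\end{align*}
Taking $K=2\kappa$ yields $\EQ\le4\kappa\,\mathrm{COST}$.
\end{proof}

\subsection{One origin-destination pair}

With a single group, one cut suffices. Let $M(T)$ be the supremum of the masses that can be routed from the origin to the destination within a time interval of length $T$.

\begin{theorem}\label{thm:single}
Suppose that there is a single group, of mass $Q$. In every equilibrium, the common cost $C$ satisfies $M(C)\le LQ$, and $\EQ\le2\kappa\,\OPT$.
\end{theorem}
\begin{proof}
The cut $\pi=\pi^0$ of Lemma~\ref{lem:dest} has $\pi_d=0$, $\pi_o\le-C$ and $\cp(\pi)\le LQ$. It catches every agent who travels within $[-C,0)$. Lemma~\ref{lem:cut}, which holds for any demand, gives $M(C)\le LQ$.

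Let $c=C/\kappa\le C$. For each $x$ with $\rho(x)\le c$, consider the cut $x+\frac{c-\rho(x)}C\,\pi$. Its capacity is at most $(c-\rho(x))LQ/C$. It catches agent $i$ whenever $x$ belongs to
\[
U_i=\{x:\ x>a_i^*,\ x+\rho(x)\le\theta_i^*+c\}.
\]
Every $x\in U_i$ does satisfy $\rho(x)\le c$, and $\int_{U_i}(1+\rho')=(c-c_i^*)^+$. Integrating the bound of Lemma~\ref{lem:cut} against $1+\rho'(x)$ gives
\begin{align*}
Qc-\mathrm{COST}&\le\frac{LQ}C\int_{\mathbb R}(1+\rho'(x))(c-\rho(x))^+\,dx\\
&=\frac{LQ}C\cdot\frac{c^2}2\left(\frac{1-\beta}\beta+\frac{1+\gamma}\gamma\right)=\frac{Qc}2.
\end{align*}
Hence $\mathrm{COST}\ge Qc/2=\EQ/(2\kappa)$.
\end{proof}

The next proposition shows that the factor $L$ cannot be lowered, and that networks can be strictly worse than a single bottleneck. It is proved in Appendix~\ref{apx:upper}.

\begin{proposition}\label{prop:ladder}
For every $\beta\in(0,1)$ there is a sequence of single-group instances and equilibria, with $\gamma\to\infty$, such that
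\[
\frac{M(C)}Q\to L\qquad\text{and}\qquad\liminf\frac{\EQ}{\OPT}\ge\frac{\beta^2}{\beta-1+e^{-\beta}}>2.
\]
\end{proposition}

For $\beta=1/2$ and all sufficiently large $\gamma$, the worst PoA over single-group instances therefore lies between $2.34$ and $2.78$.

\subsection{A common origin}

\begin{theorem}\label{thm:origin}
If all agents have the same origin, then every equilibrium satisfies $\EQ\le(34\Lambda/\delta)\,\OPT$, where $\delta=\min_i\min\{\beta_i,\gamma_i\}$.
\end{theorem}
\begin{proof}
Let $\pi^y$ be the cuts of Lemma~\ref{lem:origin}, and let $W(y)=\int_{\{\theta_i\le-y\}}L_i\,d\mu$. By \eqref{eq:window} we again have $\int_0^\infty W\le\Lambda\,\EQ$. Also by \eqref{eq:window}, the trip of agent $i$ in the second routing lies within $[-c_i^*/\delta,\,c_i^*/\delta]$.

Let $K=10\Lambda/3$. For $u>0$, consider the cut $-u+\pi^{3Ku}/K$. Its value at the origin is $-u$. Its value at $d_i$ is at least $-u+\min\{3u,\,C_i/K-3u\}$, which is at least $u$ if $u\le C_i/(5K)$. So it catches $i$ whenever $c_i^*/\delta<u\le C_i/(5K)$. Integrating over $u$,
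\[
\frac{\EQ}{5K}-\frac{\mathrm{COST}}\delta\le\int_0^\infty\frac{W(3Ku)}K\,du\le\frac{\Lambda\,\EQ}{3K^2}=\frac{\EQ}{10K}.
\]
Thus $\EQ\le10K\,\mathrm{COST}/\delta$.
\end{proof}

Every routing of a subnetwork, and every routing induced by tolls, costs at least $\OPT$. This gives the following consequence, in which toll payments are counted as transfers and not as costs.

\begin{corollary}
Under the hypothesis of Theorem~\ref{thm:dest}, \ref{thm:single} or \ref{thm:origin}, any two equilibria have costs within the factor stated in that theorem. Neither deleting edges (Braess's paradox) nor charging time-dependent tolls can reduce the equilibrium cost by more than that factor.
\end{corollary}

\section{Many Origins and Destinations}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Fix $\beta\in(0,1)$ and $\gamma>0$. There are acyclic instances, in which all agents have parameters $\beta$ and $\gamma$, whose PoA is arbitrarily large.
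\end{theorem}

We first ignore incentives and build traffic of small mass that blocks many roads. We then attach edges that make this traffic an equilibrium. Constants in $O(\cdot)$ depend only on $\beta$ and $\gamma$. A \emph{connector} is an edge whose capacity is so large that it has no queue in any routing we consider. Its transit time is $0$ unless stated otherwise. Put
\[
R=\min\Bigl\{2,\ 1+\gamma,\ \frac1{1-\beta}\Bigr\}>1.
\]

\subsection{Walls}

A \emph{stream} is a set of agents who enter a given path, its \emph{line}, at a constant rate during an interval, its \emph{window}. In a given routing, a stream with line $P$ is \emph{regular} if $X_P$ is piecewise linear on $\mathbb R$, is affine on the window, and has all its slopes strictly between $1/R$ and $R$.

\begin{definition}[Wall]
Let $s<t$ and $\varepsilon>0$. An \emph{$\varepsilon$-wall for $[s,t]$} is an acyclic network carrying finitely many regular streams of rate at most $1$, together with $N\ge1$ edge-disjoint paths called \emph{lanes}, such that:
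\begin{enumerate}
\item[(i)] every line and every lane is the only path between its ends;
\item[(ii)] every edge of a lane has transit time $0$ and capacity at least $1/2$;
\item[(iii)] the streams have total mass at most $\varepsilon N$, and are in the network only during $[s-\varepsilon,t+\varepsilon]$;
\item[(iv)] $X_P(s)\ge t$ for every lane $P$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:wall}
For all $s<t$ and $\varepsilon>0$, there is an $\varepsilon$-wall for $[s,t]$.
\end{lemma}
\begin{proof}
Let $J$ be a large integer, and put $r=R^{1/(J+1)}$, $\xi=r-1$ and $k=J^2$.

\emph{Rows.} A row consists of $k^2$ \emph{core edges}, of capacity $1$ and transit time $0$, joined in series by connectors. Two streams of mass $k$ use the row. The first enters at rate $1$ during $[0,k]$, and the second at rate $1/r$ during $[k,k+kr]$. Divide them into $2k$ consecutive blocks of mass $1$. At a given point of the row, a block is \emph{dense} ($\mathsf D$) if it passes at rate $1$, and \emph{sparse} ($\mathsf S$) if it passes at rate $1/r$. The pattern at the entrance is $\mathsf D^k\mathsf S^k$. Fix a sequence of $k^2$ replacements $\mathsf{DS}\to\mathsf{SD}$ that turns it into $\mathsf S^k\mathsf D^k$.

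We make the $p$th core edge perform the $p$th replacement. Let $t_p$ be the time at which the dense block concerned begins to enter this edge. Add cross traffic on this edge alone, at rate $\xi$ during $[t_p,t_p+1]$. The total inflow is then $r$ on $[t_p,t_p+1]$, is $1/r$ on $[t_p+1,t_p+1+r]$, and is at most $1$ elsewhere. The queue therefore grows to $\xi$ on the first interval and vanishes exactly at the end of the second. The exit function has slopes $r$ and $1/r$ on these intervals, and slope $1$ elsewhere. So the first block leaves sparse, the second leaves dense, and the others are unaffected. The cross traffic leaves at rate $\xi/r$ during $[t_p,t_p+r]$.

The exit function of the whole row has slope $r$ on the first window, $1/r$ on the second, and $1$ elsewhere. Both streams are thus regular. All traffic is in the row only during $[0,3k]$.

\emph{Cells.} Take rows $j=0,\dots,J-1$. In row $j$, multiply all times by $r^j$ and divide all rates and capacities by $r^j$. Join the $p$th core edge of row $j$ to that of row $j+1$ by a connector of transit time $(r^{j+1}-r^j)t_p$. These edges form \emph{column} $p$. The cross traffic leaving row $j$ in column $p$ has rate $\xi r^{-j-1}$ and duration $r^{j+1}$, and it reaches row $j+1$ from time $r^{j+1}t_p$ on. This is exactly the cross traffic required there. Hence a single stream of mass $\xi$ serves the whole column. The slopes of the column's exit function lie in $[r^{-J},r^J]$ and equal $r^J$ on the window, so this stream is regular.

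The resulting \emph{cell} has $N=Jk^2$ core edges, each of capacity at least $1/2$. Its streams have total mass $m=2kJ+\xi k^2$ and are present only during $[0,6k]$. Each core edge $e$ has a time $t_e\in[0,6k]$ with $X_e(t_e)\ge t_e+\xi$. Since $\xi\ge(\ln R)/(J+1)$,
\[
\frac m{\xi N}=\frac2{\xi k}+\frac1J\longrightarrow0\qquad(J\to\infty).
\]
Fix $J$ such that $(t-s)m/\xi<\varepsilon N$.

\emph{Lanes.} Take copies $h=0,\dots,n-1$ of the cell, and delay copy $h$ by $h\xi$. For each core edge $e$, join its $n$ copies in order by connectors to form a lane. By FIFO and induction on $h$, an agent entering this lane no earlier than $t_e$ leaves copy $h$ no earlier than $t_e+(h+1)\xi$. So each lane $P$ has $X_P(6k)\ge n\xi$. All streams are present only during $[0,n\xi+6k]$.

Rescale and shift time, keeping rates and capacities, so that $6k$ becomes $s$ and $n\xi$ becomes $t$. The scale factor is $\sigma=(t-s)/(n\xi-6k)$. The streams are now present only during $[s-6k\sigma,t+6k\sigma]$, and their mass is $\sigma nm$. As $n\to\infty$, we have $\sigma\to0$ and $\sigma nm\to(t-s)m/\xi$. Thus (ii)--(iv) hold for large $n$.

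Finally, the core edges are vertex-disjoint and have coordinates $(p,j,h)$. Every connector increases one coordinate by $1$ and keeps the other two. Hence the network is acyclic. Rows, columns and lanes each keep two coordinates fixed, which gives (i).
\end{proof}

\subsection{Turning streams into groups}

To turn a stream into a group, we give it a new origin and a new destination, attached to the two ends of its line. The flow on the line does not change. Both lemmas below are proved in Appendix~\ref{apx:lower}. The first handles streams that finish before the desired arrival time.

\begin{lemma}\label{lem:early}
Consider a regular stream with window $[t_0,t_1]$ that leaves its line by time $0$. One can attach a private entry edge and a private exit connector, and choose departure times, so that the agents enter the line as prescribed. Each agent's departure time is then optimal for this path, and its cost is at most $|t_0|$.
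\end{lemma}

A stream that must travel late would rather travel earlier. The second lemma removes this incentive for all start times after some time $u'$; earlier ones will be blocked by another wall. Put $H=1+\max\{2/\beta,2/\gamma\}$.

\begin{lemma}\label{lem:late}
Consider a regular stream $Y$ of rate at most $1$ that is on its line only during $[-H,H]$. One can attach an entry path and a private exit connector, and add two auxiliary groups that use only edges of the entry path and private connectors, so that the following hold for some times $u'<u<0$ and some cost $C_Y>\beta|u'|$.
\begin{enumerate}
\item[(i)] The agents of $Y$ start on the entry path from time $u$ on, at a constant rate of at most $1$. They enter the line as prescribed, and each pays $C_Y$.
\item[(ii)] Starting on the entry path at any time $t\ge u'$ and following the line costs at least $C_Y$.
\item[(iii)] Each auxiliary group has a unique path and departs optimally. Its mass is $O(1)$ times the mass of $Y$.
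\item[(iv)] The cost $C_Y$ and the costs of the auxiliary agents are $O(1)$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $0<\varepsilon\le1$. Take an $\varepsilon$-wall for $[-2/\beta,2/\gamma]$, which we call the \emph{main wall}. Say it has $N$ lanes and $n_0$ streams. Apply Lemma~\ref{lem:late} to each of its streams.

\paragraph{Guards.} For each stream $Y$ of the main wall, take an $\varepsilon_Y$-wall for $[-C_Y/\beta,u']$, where $\varepsilon_Y<\min\{u-u',\varepsilon/n_0\}$. Double its rates and capacities, which leaves its exit functions unchanged, and call it the \emph{guard} of $Y$. Its streams finish before time $u<0$, so Lemma~\ref{lem:early} turns them into groups with cost $O(1)$. A disjoint union of copies of a wall is again a wall. We may therefore assume that all guards have the same number $N'$ of lanes.

Take $N'$ disjoint copies of the main wall, each with its attachments. The $\ell$th copy of $Y$ now has its origin at the start of the $\ell$th lane of the guard of $Y$. A connector joins the end of that lane to its entry path. The network is acyclic, no edge leads from a main wall back to a guard, and no edge joins two copies of the main wall. By property (i) of walls, every group defined so far has exactly one path.

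The agents of $Y$ depart from time $u$ on, at rate at most $1$. By then the guard's streams have left, and its lanes have capacity at least $1$. So these agents pass the guard without delay and change none of its exit functions. They have no profitable deviation. Departing before $-C_Y/\beta$ costs more than $C_Y$, by \eqref{eq:window}. Any later departure reaches the entry path no earlier than $u'$, by property (iv) of walls, and so costs at least $C_Y$ by Lemma~\ref{lem:late}(ii).

Thus all groups defined so far are in equilibrium. Call their members \emph{blockers}. Each blocker pays $O(1)$. The main walls and their auxiliary groups have mass $O(\varepsilon NN')$, and the guards have mass at most $2\varepsilon N'$.

\paragraph{Commuters.} For each of the $NN'$ lanes of the main walls, add a group of \emph{commuters} of mass $\sqrt\varepsilon$. It has a new origin and a new destination, joined by connectors to the two ends of the lane. It also has a private origin-destination edge of capacity $1$ and transit time $1$. Let the group use this private edge as in Example~\ref{ex:vickrey}, at a cost between $1$ and $2$.

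The only other path of the group is through the lane. A commuter who takes it either departs before $-2/\beta$ or arrives no earlier than $2/\gamma$, and pays at least $2$ in both cases. The whole routing is therefore an equilibrium, and
\[
\EQ\ge NN'\sqrt\varepsilon.
\]

\paragraph{A better routing.} By \eqref{eq:window}, all blockers travel within an interval $[-O(1),O(1)]$. Move all their trips earlier by the same $O(1)$ amount, so that they finish before time $-2$. Each blocker still pays $O(1)$. Send every group of commuters through its lane at rate $1/2$ during $[-2\sqrt\varepsilon,0]$. The commuters meet no queue, and each pays at most $2\sqrt\varepsilon$. Hence $\OPT=O(\varepsilon NN')$, and $\EQ/\OPT=\Omega(\varepsilon^{-1/2})$. \qed

\section{Concluding Remarks}\label{sec:conclusion}

When agents choose their departure times and share a destination or an origin, the inefficiency of selfish dynamic traffic is bounded in terms of preferences alone. With many origins and destinations it is not. The common desired arrival time is also needed, already on one edge. Consider a unit mass on an edge of capacity $1$ and transit time $0$, with desired times spread uniformly over an interval of length $1-\varepsilon$. The classical equilibrium \cite{hk81,v69} has the same queue as in Example~\ref{ex:vickrey}, while the optimum costs $O(\varepsilon)$.

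We have not determined the exact worst-case ratios. Is $2\kappa$ attained for one origin-destination pair, and does a second origin make matters worse? Can the dependence on small $\gamma$ be removed? How fast can the PoA grow with the number of destinations, or with the length of the paths? Finally, our proofs use the first-order condition for departure times, and so apply only to non-atomic agents. It would be interesting to find an analogue for approximate or mixed equilibria of the atomic games of \cite{cccw17}.

\appendix
\begin{center}{\Large\bf Appendix}\end{center}

\section{Details in Section 3}\label{apx:cuts}

\begin{proof}[Proof of Lemma~\ref{lem:origin}]
Let $\ell_v(\theta)$ be the minimum of $X_P(\theta)$ over all $o$-$v$ paths $P$, with $\ell_o(\theta)=\theta$. Put $\pi^y_v=\ell_v(-y)+y$, so that $\pi^y_o=0$. If $\ell_{d_i}(-y)\ge0$, then $\pi^y_{d_i}\ge y$. Otherwise, agent $i$ could depart at $-y$ and be early by at most $y$, which gives $C_i\le\pi^y_{d_i}+\beta_iy$.

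For $e=vw$ let $b_e=\ell_v(-y)$. Since $\ell_w(-y)\le X_e(b_e)$, we have $\cp(\pi^y)\le\sum_ez_e(b_e)$.

A typical agent using $e=vw$ has $t_{i,e}=\ell_v(\theta_i)$. Indeed, the exit function of the rest of its path is nondecreasing and has a positive derivative at $t_{i,e}$. Reaching $v$ earlier with the same departure time would therefore make it arrive strictly earlier. So $\theta_i\le-y$ implies $t_{i,e}\le b_e$, and $\theta_i>-y$ implies $t_{i,e}\ge b_e$. The agents with $t_{i,e}=b_e$ form a null set. Apply Lemma~\ref{lem:entropy} with $S=\{i:\theta_i\le-y\}$.
\end{proof}

\section{Details in Section 4}\label{apx:upper}

We use the following form of \eqref{eq:queue}. Suppose the agents on an edge of capacity $\nu$ and transit time $0$ are indexed by cumulative mass $s\ge0$, and enter at continuously increasing times $t(s)$. Then agent $s$ leaves at time
\begin{equation}\label{eq:mass}
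\max_{0\le s'\le s}\{t(s')+(s-s')/\nu\}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:ladder}]
Let $Q=1+\beta/\gamma$, and let $\zeta_j=1-\beta+\beta j/k$ for $0\le j\le k$. Take a path $o=v_0,\dots,v_k=d$ in which the edge into $v_j$ has transit time $0$ and capacity $1/\zeta_j$. For $1\le j<k$, add an \emph{exit} from $v_j$ to $d$, with capacity $1/\zeta_j-1/\zeta_{j+1}$ and transit time $(1-\zeta_j)Q$.

Let agent $s\in[0,Q]$ follow the whole path, departing at
\[
\theta(s)=s-1+\rho(s-1)-\beta.
\]
This function is convex and increasing. It equals $-1+\zeta_0s$ for $s\le1$, and $\theta(s)\le s-1$ with equality at $s=0$ and $s=Q$. By induction on $j$, agent $s$ reaches $v_j$ at time $\max\{\theta(s),-1+\zeta_js\}$. Indeed, this expression is convex in $s$, so at the next edge the maximum in \eqref{eq:mass} is attained at $s'=0$ or $s'=s$. Thus agent $s$ arrives at time $s-1$ and pays $\beta$.

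The remaining travel time of agent $s$ from $v_j$ is at most $(1-\zeta_j)s$, so no exit is faster. Every departure time in $[-1,Q-1]$ is that of some agent. Any other departure time $\theta$ costs at least $\rho(\theta)\ge\beta$. Hence this is an equilibrium, with $C=\beta$.

For $j<k$, let route $j$ follow the path to $v_j$ and take the exit there, at rate $1/\zeta_j-1/\zeta_{j+1}$. Let route $k$ be the whole path, at rate $1$. These routes can be used simultaneously without queues. Now let $k,\gamma\to\infty$, so that $Q\to1$. For $0\le u<\beta$, the total rate of the routes with transit time at most $u$ tends to $1/(1-u)$. The mass they deliver within an interval of length $u\le\beta$ therefore tends to $m(u)=-\ln(1-u)$. Since $m(\beta)=L$, Theorem~\ref{thm:single} gives $M(C)/Q\to L$.

To bound $\OPT$, use each route at its full rate whenever the cost of doing so is at most a threshold $c$, chosen so that the total mass is $Q$. For $u\le c$, the mass paying at most $u$ tends to $m(u)/\beta$. Hence $c\to1-e^{-\beta}$, and the total cost tends to
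\[
\frac1\beta\int_0^{1-e^{-\beta}}\frac{u\,du}{1-u}=\frac{\beta-1+e^{-\beta}}\beta.
\]
Finally, $\EQ\to\beta$, and $e^{-\beta}<1-\beta+\beta^2/2$ shows that the limiting ratio exceeds $2$.
\end{proof}

\section{Details in Section 5}\label{apx:lower}

\begin{proof}[Proof of Lemma~\ref{lem:early}]
Let $f$ be the rate of the stream and $X$ the exit function of its line. Give the exit connector transit time $\sigma$, and put $A(t)=X(t)+\sigma$. Entering the line at time $t$ without previous waiting costs
\[
\varphi(t)=A(t)-t+\rho(A(t)).
\]
By regularity, $\varphi$ is strictly decreasing while $A<0$ and strictly increasing while $A>0$. So $\varphi(t_0)>\varphi(t_1)$ for $\sigma=-X(t_1)\ge0$, and $\varphi(t_0)<\varphi(t_1)$ for $\sigma=-X(t_0)$. Choose $\sigma$ between these values such that $\varphi(t_0)=\varphi(t_1)$, and call this common value $C$. Then $\varphi\le C$ on the window and $\varphi\ge C$ outside it. Since $A(t_0)\le0$ and $\beta<1$, we have $C\le|t_0|$.

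Give the entry edge capacity $f$ and transit time $0$. Let the agent who is to enter the line at time $t\in[t_0,t_1]$ depart at
\[
\theta(t)=t-(C-\varphi(t))=A(t)+\rho(A(t))-C.
\]
This function is piecewise linear and strictly increasing, and $\theta(t)\le t$ with equality at $t_0$ and $t_1$. By \eqref{eq:mass}, the agent leaves the entry edge exactly at time $t$. Every departure time in $[t_0,t_1]$ thus costs $C$. Any other departure time $\theta$ meets no queue on the entry edge and costs $\varphi(\theta)\ge C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:late}]
Let the stream have rate $f$ and window $[t_1-B,t_1]$, where $0<B\le2H$. Let $\omega$ be the slope of the line's exit function on the window. By regularity,
\[
q=\bigl((1+\gamma)\omega\bigr)^{-1/2}\in\Bigl(\frac1{1+\gamma},\,1\Bigr).
\]
The entry path consists of two edges $e_1,e_2$ of transit time $0$ and capacities $\nu_1=fq$ and $\nu_2=f$, followed by a connector of transit time $t_1+H\ge0$. Put
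\[
u_1=-H-B/q^2,\qquad u_2=-H-B/q,\qquad u=u_1,\qquad u'=u_1-B.
\]

\emph{The queues.} For $j=1,2$, we prescribe a continuous exit function $X_{e_j}$. It equals $t$ for $t\ge-H$. Going backwards in time, it has slope $q$ on $[u_j,-H]$ and slope $1/(1+\gamma)$ on $[u_j-B,u_j]$. It has slope $1/(1-\beta)$ on $[s_j,u_j-B]$, where $s_j$ is the time at which the delay $X_{e_j}(t)-t$ returns to $0$. It equals $t$ for $t\le s_j$. The interval $[s_j,-H]$ has length $O(B)$. By \eqref{eq:queue}, this exit function is produced by the inflow $\nu_jX_{e_j}'$ on $[s_j,-H]$.

The inflow on $[u_j,-H]$ is supplied by $Y$. Its agents enter $e_1$ at rate $fq^2\le1$ during $[u_1,-H]$. They then enter $e_2$ at rate $fq$ during $[u_2,-H]$, and leave it at rate $f$ during $[-H-B,-H]$. After the connector they enter the line as prescribed.

\emph{The auxiliary groups.} The inflow on $[s_j,u_j]$ is supplied by the $j$th auxiliary group, whose mass is $O(fB)$. This group starts at the tail of $e_j$. From the head of $e_j$ it takes a private connector of transit time $-X_{e_j}(u_j-B)>0$ to a new destination. Departing at $u_j-B$ thus means arriving at time $0$. As a function of the departure time, its cost is decreasing before $s_j$ and constant on $[s_j,u_j]$. It is increasing after $u_j$, because $q>1/(1+\gamma)$. This proves (iii).

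\emph{The incentives of $Y$.} Give the exit connector of $Y$ transit time $|u'|$. An agent who starts on $e_1$ at time $t\ge u'$ then arrives at a time $A(t)\ge0$, and pays
\[
\psi(t)=(1+\gamma)A(t)-t.
\]
There are three cases.
\begin{itemize}
\item For $t\in(u',u)$, the agent reaches $e_2$ during $(u_2-B,u_2)$. Both edges then have slope $1/(1+\gamma)$, and the line has slope less than $1+\gamma$. So $A'<1/(1+\gamma)$, and $\psi$ is decreasing.
\item For $t\in(u,-H)$, we have $A'=q^2\omega=1/(1+\gamma)$. So $\psi$ is a constant, which we call $C_Y$.
\item For $t>-H$, both edges are empty, and the line has slope greater than $1/(1+\gamma)$. So $\psi$ is increasing.
\end{itemize}
This proves (i) and (ii). The exit connector alone gives $C_Y\ge|u'|>\beta|u'|$. All departure and arrival times above are $O(1)$ in absolute value, which gives (iv).
\end{proof}

\end{document}
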